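\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\id{\mathrm{id}}
\def\HI{H^{+}_{\mathrm{I},\star}}
\def\HII{H^{+}_{\mathrm{II},\star}}
\def\HA{H^{A}_{\mathrm{III},\star}}
\def\HB{H^{B}_{\mathrm{III},\star}}

\title{Classification of Ultra-Discrete Yang--Baxter Maps\\ and the Independence Preserving Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo, Nakajima and Sasada showed that the ultra-discretizations of the subtraction-free quadrirational maps satisfy the Yang--Baxter equation and have the independence preserving (IP) property. We prove converses to both statements. First, we classify the piecewise linear Yang--Baxter families on $\R^2$ that have integer slopes, reduce to the flip at equal parameters, and have two nontrivial fluxes at infinity. We assume neither quadrirationality nor the existence of a rational lift. Only the four known families occur, one of them with a twist, so the Yang--Baxter equation forces the IP property, with distributions of arbitrarily large support. An example shows that this fails when the fluxes vanish. Second, a single ultra-discrete quadrirational map of bounded type has the IP property in this sense if and only if, up to coordinatewise isometries, it belongs to one of these Yang--Baxter families.
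\end{abstract}

\section{Introduction}

\subsection{Background}

A family of maps $F^{\a,\b}\colon\mathcal X^2\to\mathcal X^2$ is a Yang--Baxter family if
\begin{equation}\label{eq:YB}
F_{12}^{\a,\b}\circ F_{13}^{\a,\g}\circ F_{23}^{\b,\g}=F_{23}^{\b,\g}\circ F_{13}^{\a,\g}\circ F_{12}^{\a,\b}
\end{equation}
on $\mathcal X^3$, the subscripts indicating the coordinates acted on. A single bijection $F$ has the independence preserving (IP) property if $F(\mu\times\nu)=\tilde\mu\times\tilde\nu$ for some non-Dirac probability distributions.

Quadrirational Yang--Baxter maps of subclass [2:2] were classified in \cite{ABS,PSTV}. Sasada and Uozumi \cite{SU} discovered that the subtraction-free ones, $H^+_{\mathrm I}$, $H^+_{\mathrm{II}}$, $H^A_{\mathrm{III}}$ and $H^B_{\mathrm{III}}$, have the IP property, and the corresponding distributions were characterized in \cite{KLPW,KW,LW}. Recent work treats matrix versions \cite{LPW}, tree models \cite{GSW}, and real-analytic maps by means of web geometry \cite{Gy}.

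Replacing $(+,\times)$ by $(\min,+)$ turns subtraction-free Yang--Baxter maps into piecewise linear ones \cite{KNW}. The IP property of the piecewise linear map behind the box-ball system was studied in \cite{BN,CS}. The work closest to ours is that of Kondo, Nakajima and Sasada \cite{KNS}. They proved that both properties survive ultra-discretization, and so obtained piecewise linear Yang--Baxter families $\HI$, $\HII$, $\HA$, $\HB$ with the IP property.

This procedure gives examples, but it cannot tell whether there are others, or whether one property forces the other. Accordingly, \cite[Section 4.2]{KNS} asks for a classification of ultra-discrete quadrirational Yang--Baxter maps, and for a direct relation between the two properties. It also points out an obstacle to the latter: the IP property concerns one map and is invariant under coordinatewise changes of variables, whereas \eqref{eq:YB} concerns a family and is not invariant.

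\subsection{Results}

We answer both questions for piecewise linear families with integer slopes that are \emph{regular}, meaning that $F^{\a,\a}$ is the flip. All the quadrirational families of \cite{KNS} are regular.

The first result is the classification (Theorem~\ref{thm:main}). Write $F^{\a,\b}=(u,v)$. The total change of $v$ as $y$ runs over $\R$, and that of $u$ as $x$ runs over $\R$, depend only on $(\a,\b)$. We call them the fluxes. If neither vanishes identically, then up to a gauge transformation and a reparametrization the family is $\HI$, $\HII$, $\HB$ or a twist of $\HA$. There is no restriction on the number of linear pieces or on the size of the slopes, so quadrirationality is part of the conclusion. If $u$ is monotone in $x$ and $v$ is monotone in $y$, which is a weak form of quadrirationality, then the same list is complete with no condition on the fluxes.

The second result relates the two properties. For piecewise linear maps the plain IP property often holds for a trivial local reason, so we ask for distributions of arbitrarily large support and call this the global IP property. Under either hypothesis above, the Yang--Baxter equation implies the global IP property (Corollary~\ref{cor:ip}). Conversely, an ultra-discrete quadrirational map of bounded type with the global IP property belongs to a Yang--Baxter family, up to coordinatewise isometries (Theorem~\ref{thm:equiv}). No densities are assumed. Finally, we construct regular Yang--Baxter families with vanishing fluxes that depend on an arbitrary piecewise linear function and can fail the global IP property (Proposition~\ref{prop:example}). Hence the hypotheses cannot simply be dropped.

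\subsection{Structure of the rest of this paper}

Section~\ref{sec:YB} contains the classification, and Section~\ref{sec:IP} the results on the IP property. Section~\ref{sec:disc} interprets the list and describes the cases that remain open.

\section{Classification of ultra-discrete Yang--Baxter maps}\label{sec:YB}

\subsection{Formulation and main result}

A function is \emph{piecewise linear} (PL) if it is continuous and its domain is covered by finitely many convex polyhedra on which it is affine. Statements about derivatives of PL functions are meant almost everywhere. We fix an open interval $\Lambda\subset\R$ and write $\pi(x,y)=(y,x)$.

\begin{Definition}\label{def:family}
A \emph{regular ultra-discrete Yang--Baxter family} is a solution $F^{\a,\b}=(u^{\a,\b},v^{\a,\b})$ of \eqref{eq:YB} that is PL in $(x,y,\a,\b)\in\R^2\times\Lambda^2$, has integer slopes in $x$ and $y$, and satisfies $F^{\a,\a}=\pi$.
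\end{Definition}

By \cite[Proposition 2.6]{KNS}, ultra-discretization preserves \eqref{eq:YB}. So every Yang--Baxter family that is subtraction-free rational in $(x,y,\a,\b)$ and equals $\pi$ at $\a=\b$ gives an example, whatever its degree.

We work with $R^{\a,\b}=\pi\circ F^{\a,\b}=(v^{\a,\b},u^{\a,\b})$. Then $R^{\a,\a}=\id$, and \eqref{eq:YB} becomes
\begin{equation}\label{eq:braid}
R_1^{\b,\g}R_2^{\a,\g}R_1^{\a,\b}=R_2^{\a,\b}R_1^{\a,\g}R_2^{\b,\g},
\end{equation}
where $R_1$ acts on the first two and $R_2$ on the last two entries of $(x,y,z)$. The first component of \eqref{eq:braid} reads
\begin{equation}\label{eq:first}
v^{\b,\g}\bigl(v^{\a,\b}(x,y),\,v^{\a,\g}(u^{\a,\b}(x,y),z)\bigr)=v^{\a,\g}\bigl(x,v^{\b,\g}(y,z)\bigr).
\end{equation}

Two operations preserve Definition~\ref{def:family}. A \emph{gauge transformation} replaces $F^{\a,\b}$ by $(\phi_\a\times\phi_\b)^{-1}F^{\a,\b}(\phi_\a\times\phi_\b)$, where $\phi_\a(x)=\pm x+k(\a)$ with a fixed sign and a PL function $k$. This is the equivalence of \cite{PSTV}. The \emph{mirror family} is $\pi R^{\b,\a}\pi$, and passing to it exchanges the roles of $(x,v)$ and $(y,u)$.

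\begin{Lemma}\label{lem:basic}
Each $R^{\a,\b}$ is a bijection with inverse $R^{\b,\a}$ and Jacobian determinant $1$, and $R^{\a,\b}-\id$ is bounded. The limits of $v^{\a,\b}(x,y)-x$ as $y\to\pm\infty$ are of the form $f_\pm(\a)-f_\pm(\b)$ with PL functions $f_\pm$. The same holds for $u^{\a,\b}(x,y)-y$ as $x\to\pm\infty$.
\end{Lemma}

\begin{proof}
Setting $\g=\a$ in \eqref{eq:braid} gives $(R^{\b,\a}R^{\a,\b})_1=(R^{\a,\b}R^{\b,\a})_2$. Hence $R^{\b,\a}R^{\a,\b}$ fixes its first coordinate and $R^{\a,\b}R^{\b,\a}$ fixes its second. Exchanging $\a$ and $\b$, we see that both are the identity. A PL function is Lipschitz, so $R^{\a,\b}-\id=R^{\a,\b}-R^{\b,\b}$ is bounded. In particular, the homeomorphism $R^{\a,\b}$ preserves orientation. Its Jacobian matrix and the inverse matrix are integral, so the determinant is $1$.

For $x$ in a compact interval and $|y|$ large, boundedness gives $v_y=0$ and $u_y=1$, and therefore $v_x=1$. So the limits $\varphi_\pm^{\a,\b}$ of $v^{\a,\b}-x$ do not depend on $x$, and they are PL in $(\a,\b)$. Letting $y\to\pm\infty$ in \eqref{eq:first} gives $\varphi_\pm^{\a,\g}=\varphi_\pm^{\a,\b}+\varphi_\pm^{\b,\g}$, as required. For $u$, use the mirror family.
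\end{proof}

Consequently there are PL functions $\theta$ and $\bar\theta$ on $\Lambda$ such that
\[
v^{\a,\b}(x,+\infty)-v^{\a,\b}(x,-\infty)=\theta(\a)-\theta(\b),\qquad
u^{\a,\b}(-\infty,y)-u^{\a,\b}(+\infty,y)=\bar\theta(\a)-\bar\theta(\b).
\]
These two quantities are the \emph{fluxes}.

To describe the known families, put
\[
\rho_a(s)=\min\{a,s\}-\min\{0,s\}=\int_{s-a}^s\mathbf 1_{t>0}\,dt,\qquad
m_\a(x)=\min\{0,x\}-\min\{0,x+\a\}.
\]
For $a>0$, $\rho_a(s)$ is the point of $[0,a]$ nearest to $s$. For all $a$ we have $\rho_{-a}(s-a)=-\rho_a(s)$ and $\rho_a(a-s)=a-\rho_a(s)$. The maps of \cite[Theorem 2.12]{KNS} can be rewritten as
\begin{equation}\label{eq:H}
H^{\a,\b}(x,y)=\bigl(y+\rho_{\b-\a}(x-d_\b(y)),\ x+\rho_{\a-\b}(y-d_\a(x))\bigr),
\end{equation}
with the following functions $d_\a$:
\[
\begin{array}{c|cccc}
H&\HI&\HII&\HA&\HB\\ \hline
d_\a(x)&m_\a(x)&\min\{0,x\}&x&-x-\a
\end{array}
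\]
In the last column we have negated the parameters used in \cite{KNS} and applied the gauge transformation $\phi_\a(x)=x+\a$. The gauge transformation $\phi_\a(x)=-x-\a$ turns $\HII$ into the family \eqref{eq:H} with $d_\a(x)=\max\{x,-\a\}$.

\begin{Theorem}\label{thm:main}
Consider the following conditions on a regular ultra-discrete Yang--Baxter family.
\begin{enumerate}
\item[$(a)$] Neither of the two fluxes vanishes identically.
\item[$(b)$] All the functions $u^{\a,\b}(\cdot,y)$ and $v^{\a,\b}(x,\cdot)$ are monotone.
\item[$(c)$] There are PL functions $\theta,\tau\colon\Lambda\to\R$ such that, after a gauge transformation, either $F^{\a,\b}=H^{\theta(\a),\theta(\b)}$ with $H\in\{\HI,\HII,\HB\}$, or
\begin{equation}\label{eq:twist}
F^{\a,\b}(x,y)=H_{\mathrm{III},\star}^{A,\theta(\a),\theta(\b)}\bigl(x,y-\tau(\a)\bigr)+\bigl(\tau(\b),0\bigr).
\end{equation}
\end{enumerate}
Then $(a)$ implies $(c)$, and $(b)$ is equivalent to $(c)$. Conversely, every choice of $\theta$ and $\tau$ in $(c)$ defines a regular ultra-discrete Yang--Baxter family.
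\end{Theorem}

\begin{Remark}
The definition of an ultra-discrete quadrirational map proposed in \cite[Section 4.2]{KNS} requires a companion map $(x,v)\mapsto(u,y)$, that is, it requires $v(x,\cdot)$ to be bijective. Taken literally, this excludes the maps \eqref{eq:H}, for which $v(x,\cdot)$ is bounded. Monotonicity is what remains of bijectivity under ultra-discretization, and this is the reason for condition $(b)$.
\end{Remark}

We will use a factorization into three shears. For PL functions $d$, $\tilde d$ and $a\in\R$, define $R[d,a,\tilde d]\colon(x,y)\mapsto(v,u)$ by
\begin{equation}\label{eq:shears}
s=y-d(x),\qquad v=x+\rho_a(s),\qquad u=\tilde d(v)+s-a.
\end{equation}
Its inverse is $R[\tilde d,-a,d]$.

\begin{Lemma}\label{lem:shears}
A PL map $(v,u)$ of $\R^2$ with Jacobian determinant $1$ and $v=x+\rho_a(y-d(x))$ equals $R[d,a,\tilde d]$ for some PL function $\tilde d$.
\end{Lemma}

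\begin{proof}
The map $(x,y)\mapsto(v,s)$ is a composition of two shears, so it is a PL bijection with determinant $1$. In the coordinates $(v,s)$ we therefore have $\partial u/\partial s=1$.
\end{proof}

\subsection{The velocity field and its walls}

We differentiate \eqref{eq:braid} at equal parameters, as is customary for quantum $R$-matrices since Sutherland \cite{Su}. Here the derivative is a piecewise constant vector field, and we study the segments across which it jumps.

After the gauge transformation $\phi_\a(x)=x-f_-(\a)$ we may assume that
\begin{equation}\label{eq:norm}
v^{\a,\b}(x,-\infty)=x,\qquad v^{\a,\b}(x,+\infty)=x+\theta(\a)-\theta(\b).
\end{equation}
Write $T^k(x,y)=(x,y+k)$, $a=\theta(\a)-\theta(\b)$ and $c=\theta(\b)-\theta(\g)$. Letting $z\to-\infty$ and $z\to+\infty$ in the first two components of \eqref{eq:braid}, we obtain
\begin{equation}\label{eq:two}
R^{\a,\g}=R^{\b,\g}R^{\a,\b},\qquad R^{\b,\g}\,T^{a+c}R^{\a,\b}=T^aR^{\b,\g}R^{\a,\b}\,T^c.
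\end{equation}

Fix $\a_0$ and put $\Phi_\a=R^{\a,\a_0}$, so that $R^{\a,\b}=\Phi_\b^{-1}\Phi_\a$. Divide $\R^2\times\Lambda$ into finitely many convex cells on which $\Phi$ is affine. The \emph{velocity}
\[
\xi_\b=(p_\b,-q_\b):=(D\Phi_\b)^{-1}\partial_\b\Phi_\b
\]
is constant on each open cell. Near a point of such a cell, $R^{\a,\g}$ is the translation by $(\a-\g)\xi_\b$ for $\a,\g$ close to $\b$.

Call $\b$ \emph{generic} if, near $\b$, the combinatorial type of the planar slice of the cell decomposition is constant and $\theta$ is affine. We require the same for the mirror family, normalized as in \eqref{eq:norm}, and we require the gauge function used to normalize it to be affine near $\b$. All but finitely many $\b$ are generic. For generic $\b$, a \emph{wall} is an edge of the slice across which $\xi_\b$ jumps. A wall is \emph{oblique} if it is neither horizontal nor vertical. A gauge transformation by translations adds a constant vector to $\xi_\b$ and shifts the walls along the diagonal. So the statements below about the position of walls can be applied to the mirror family as well.

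\begin{Lemma}\label{lem:velocity}
For generic $\b$, any $\g$, and $v=v^{\b,\g}$, we have almost everywhere
\begin{equation}\label{eq:diff}
\xi_\b(x,y)-\xi_\b(x,y-c)=\theta'(\b)\,\bigl(v_y(x,y),\,1-v_x(x,y)\bigr).
\end{equation}
In particular, if $\theta$ is not constant and $\theta'(\b)=0$, then all walls are vertical.
\end{Lemma}

\begin{proof}
Evaluate the second identity in \eqref{eq:two} at $(x,y-c)$ and differentiate in $\a$ at $\a=\b$. With $M=DR^{\b,\g}(x,y)$ and $e=(0,1)$, this gives
\[
M\bigl(\theta'(\b)e+\xi_\b(x,y-c)\bigr)=\theta'(\b)e+M\xi_\b(x,y).
\]
Since $M^{-1}e=(-v_y,v_x)$, we get \eqref{eq:diff}. For the last claim, choose $\g$ with $c\ne0$. Then $\xi_\b(x,\cdot)$ is periodic and has finitely many jumps, so it is constant.
\end{proof}

For the rest of this subsection, $\b$ is generic and $\theta'(\b)\neq0$. After an affine change of parameter, $\theta(\a)=\a$ near $\b$. By \eqref{eq:norm}, $p_\b(x,y)$ equals $0$ for very negative $y$ and $1$ for very positive $y$. Integrating the first component of \eqref{eq:diff} gives, for all but finitely many $x$,
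\begin{equation}\label{eq:W}
W^{\b,\g}(x,y):=v^{\b,\g}(x,y)-x=\int_{y-c}^{y}p_\b(x,t)\,dt.
\end{equation}
The same formula holds for all parameters near $\b$.

Consider a non-vertical wall. For $\a$ near $\b$ it lies on a line $y=\ell_\a(x)=Ax+\omega\a+\mathrm{const}$. Let $(p_-,q_-)$ and $(p_+,q_+)$ be the values of $(p,q)$ below and above it, and put $j=p_+-p_-$. Near an interior point of the wall, and for $\a,\g$ near $\b$, formula \eqref{eq:W} says
\begin{equation}\label{eq:localv}
v^{\a,\g}=x+p_-\delta+j\rho_\delta(s),\qquad \delta=\a-\g,\quad s=y-\ell_\a(x).
\end{equation}
If $j$ were $0$, then $v_x=1$, and by \eqref{eq:diff} $q$ would not jump either. So $j\ne0$.

As in Lemma~\ref{lem:shears}, $u^{\a,\g}-s$ is locally a function of $v=v^{\a,\g}$ alone. Formula \eqref{eq:localv} for the inverse map reads $x=v-p_-\delta+j\rho_{-\delta}(u-\ell_\g(v))$. Comparing the two formulas for $s$ strictly between $0$ and $\delta$ identifies this function, and we get
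\begin{equation}\label{eq:localu}
u^{\a,\g}=\ell_\g(v)+s-\delta=y-(1+\omega-Ap_-)\delta+Aj\rho_\delta(s).
\end{equation}
In particular,
\begin{equation}\label{eq:q}
q_-=1+\omega-Ap_-,\qquad q_+=q_--Aj.
\end{equation}

Now take $\a>\b>\g$ close together, so that $a=\a-\b$ and $c=\b-\g$ are small and positive. Let $(x,y)$ be near the chosen point of the wall, and put $s=y-\ell_\a(x)$ and $u=u^{\a,\b}(x,y)$. All displacements are $O(a+c)$ uniformly, so we may insert \eqref{eq:localv} and \eqref{eq:localu} into \eqref{eq:first} for every $z\in\R$. Cancelling $x+p_-(a+c)$ and dividing by $j$, we find
\begin{equation}\label{eq:key}
\rho_a(s)+\rho_c\bigl(s-a+W^{\a,\g}(u,z)\bigr)=\rho_{a+c}\bigl(s+W^{\b,\g}(y,z)\bigr).
\end{equation}
This identity ties a wall at ordinate $y$ to all the walls at abscissa $y$.

\begin{Lemma}\label{lem:walls}
Let $\b$ be generic with $\theta'(\b)\ne0$.
\begin{enumerate}
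\item[$(i)$] There is an oblique wall.
\item[$(ii)$] Let $y_0$ be the ordinate of a point on an oblique wall with data $A$, $j$, $q_-$. Apart from finitely many exceptional $y_0$, the line $x=y_0$ meets exactly one wall. The data of that wall, marked by an asterisk, satisfy
\[
j^*=1,\qquad A^*Aj=1,\qquad q_-^*=A^*q_-.
\]
In particular, that wall is oblique.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose there is none. By \eqref{eq:W} and continuity, $W^{\a,\g}$ and $W^{\b,\g}$ then do not depend on their first argument. There is a horizontal wall, because $p$ passes from $0$ to $1$. Apply \eqref{eq:key} to it, with $z$ chosen so that $W^{\b,\g}(y,z)=c/2$. We get $\rho_c(s+\mathrm{const})=c/2$ for all $s\in[0,a]$, which is impossible.

(ii) We exclude those $y_0$ that are a coordinate of a vertex or the abscissa of a vertical edge. Let $(y_0,z)$ lie in an open cell, with $p_\b(y_0,z)=\bar p$. For small $a=c$ we have $W^{\a,\g}(u,z)=2a\bar p$ and $W^{\b,\g}(y,z)=a\bar p$. Taking $s=0$ and $s=a$ in \eqref{eq:key} yields
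\[
\rho_1(2\bar p-1)=\rho_2(\bar p),\qquad 1+\rho_1(2\bar p)=\rho_2(1+\bar p).
\]
The first equation forces $\bar p\le0$ or $\bar p=1$, and the second excludes $\bar p<0$. Thus $\bar p\in\{0,1\}$. From bottom to top, the walls meeting $x=y_0$ therefore have jumps $j^*=1,-1,1,\dots,1$.

Fix one of these walls. For $s\in[0,a]$, choose $z$ near it with $0<W^{\b,\g}(y,z)<c$. Then \eqref{eq:key} gives
\[
W^{\a,\g}(u,z)=W^{\b,\g}(y,z)+a-s\in(0,a+c).
\]
So both values of $W$ lie on the sloped part of \eqref{eq:localv}, and the last equation becomes
\[
p_-^*a-j^*\bigl(A^*(u-y)+\omega^*a\bigr)=a-s.
\]
By \eqref{eq:localu} and \eqref{eq:q}, $u-y=-q_-a+Ajs$. Comparing the coefficients of $s$ and of $a$, we obtain
\[
j^*A^*Aj=1,\qquad p_-^*+j^*(A^*q_--\omega^*)=1.
\]
By the first relation and \eqref{eq:q}, $q$ changes by the same nonzero amount $-1/(Aj)$ at each wall along $x=y_0$. Hence different walls have different values of $q_-^*$. If $j^*=1$, then $p_-^*=0$, and the second relation gives $q_-^*=1+\omega^*=A^*q_-=q_-/(Aj)$. This value is the same for all walls with $j^*=1$. So there is only one such wall, and hence only one wall.
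\end{proof}

\subsection{Proof of the classification}

\begin{Proposition}\label{prop:form}
Assume $(a)$ and \eqref{eq:norm}. Then $\theta'$ and $\bar\theta'$ vanish at the same generic points, and
\begin{equation}\label{eq:form}
R^{\a,\b}=R[d_\a,\theta(\a)-\theta(\b),d_\b]\qquad(\a,\b\in\Lambda)
\end{equation}
for PL functions $d_\a$ that depend continuously on $\a$ in the uniform distance. If $\b$ is generic and $\theta'(\b)\ne0$, then $d_\b$ maps a nondegenerate closed interval $Q$ isometrically onto itself and is locally constant outside $Q$.
\end{Proposition}

\begin{proof}
Let $\b$ be generic with $\theta'(\b)\neq0$. There is an oblique wall, so Lemma~\ref{lem:velocity} for the mirror family gives $\bar\theta'(\b)\ne0$. The converse follows by symmetry.

Let $Q$ and $K$ be the sets of abscissas and of ordinates of the closed oblique walls. They are nonempty finite unions of nondegenerate closed intervals. Lemma~\ref{lem:walls}(ii) gives $K\subset Q$, and its mirror version gives $Q\subset K$. Thus, for all but finitely many $x\in Q$, the function $p_\b(x,\cdot)$ jumps once, from $0$ to $1$. Outside $Q$, the function $W^{\b,\g}(x,\cdot)$ is locally constant in $x$. By \eqref{eq:W} and continuity,
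\begin{equation}\label{eq:vform}
v^{\b,\g}(x,y)=x+\rho_{\theta(\b)-\theta(\g)}\bigl(y-d_\b(x)\bigr)\qquad\text{for all }x,y,\g,
\end{equation}
where $d_\b$ is a PL function whose graph is the union of the non-vertical walls.

The function $d_\b$ is locally constant outside $Q$, so its range is $K=Q$. Hence $Q$ is an interval. The slopes of $d_\b$ are integers, and the relation $A^*A=1$ shows that they are $\pm1$ on $Q$. By the mirror version of Lemma~\ref{lem:walls}(ii), all but finitely many points of $Q$ have exactly one preimage. So $d_\b$ is monotone, and it maps $Q$ isometrically onto itself.

When $\theta(\g)\neq\theta(\b)$, formula \eqref{eq:vform} determines $d_\b$ from $v^{\b,\g}$, continuously in the uniform distance. So \eqref{eq:vform} extends to all $\b$ in the closure $Z$ of the set just considered. Next, suppose that $\theta(\a)=\theta(\b)$. By \eqref{eq:two}, $R^{\a,\b}$ commutes with $T^c$ for some $c\ne0$. Together with \eqref{eq:norm} and the Jacobian condition, this gives
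\begin{equation}\label{eq:flat}
R^{\a,\b}(x,y)=(x,y+k(x))
\end{equation}
for some function $k$. Every $\a$ satisfies $\theta(\a)=\theta(\b)$ for some $\b\in Z$. Since $R^{\a,\g}=R^{\b,\g}R^{\a,\b}$, formula \eqref{eq:vform} also holds for $\a$, with $d_\a=d_\b-k$.

If $\theta(\a)\ne\theta(\b)$, then Lemma~\ref{lem:shears} and \eqref{eq:vform} for the inverse map give \eqref{eq:form}. Otherwise \eqref{eq:form} follows from $R^{\a,\b}=R^{\g,\b}R^{\a,\g}$ with $\theta(\g)\ne\theta(\a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(a)\Rightarrow(c)$. By Proposition~\ref{prop:form}, the slopes of $d_\a$ at $-\infty$ and $+\infty$ do not depend on $\a$. They form one of the pairs $(1,1)$, $(-1,-1)$, $(1,0)$, $(0,1)$, $(0,0)$.

Suppose that $\a$ and $\b$ lie in an interval on which $\theta$ is constant. Then $\bar\theta$ is constant there too, so \eqref{eq:flat} and its mirror version show that $R^{\a,\b}=T^k$ with a constant $k$. In the case $(1,1)$ it follows that $d_\a(x)=x+\tau(\a)$ for all $\a$. This is \eqref{eq:twist}, and $\tau$ is PL by Lemma~\ref{lem:basic}.

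From now on we exclude the case $(1,1)$. Substituting $R^{\a,\b}=T^k$ and $R^{\a,\g}=R^{\b,\g}T^k$ into \eqref{eq:braid} shows that $R^{\b,\g}$ commutes with the translation by $(k,k)$. Thus $d_\b(x+k)=d_\b(x)+k$, which forces $k=0$. So $d_\a$ does not change on intervals where $\theta$ is constant.

Now let $\b$ be generic with $\theta'(\b)\ne0$, and use $\theta$ as the local parameter. The oblique walls lie on one line, of slope $A=\pm1$, and have $p_-=0$ and $j=1$. If $A=1$, then $Q\ne\R$, so $d_\a$ is the identity on its interval for all $\a$ near $\b$. Hence $\omega=0$ and $(q_-,q_+)=(1,0)$. If $A=-1$, then Lemma~\ref{lem:walls}(ii) gives $q_-=-q_-$. Hence $\omega=-1$ and $(q_-,q_+)=(0,1)$. In both cases $q=1$ to the right of the oblique walls and $q=0$ to their left. By the mirror version of Lemma~\ref{lem:walls}(ii), these values persist throughout the band $\R\times Q$.

Put $h_\pm(\a)=d_\a(\pm\infty)$. When finite, these are the ordinates of horizontal walls bordering that band, on the right and on the left respectively. For a horizontal wall, \eqref{eq:q} reads $q_\pm=1+\omega$. So $h_+'=0$ and $h_-'=-\theta'$ whenever these quantities are finite. In the case $(-1,-1)$ we have likewise found $\partial_\a d_\a=-\theta'$.

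These relations hold at all generic parameters, and $d_\a$ is continuous in $\a$. After a constant translation and the addition of a constant to $\theta$, we therefore have $h_+=0$ and $h_-=-\theta$ where finite. The four cases $(-1,-1)$, $(1,0)$, $(0,1)$, $(0,0)$ now give
\[
d_\a(x)=-x-\theta(\a),\qquad \min\{0,x\},\qquad \max\{x,-\theta(\a)\},\qquad m_{\theta(\a)}(x).
\]
The families \eqref{eq:H} also have the form \eqref{eq:form}, so these are $\HB$, $\HII$, a gauge transform of $\HII$, and $\HI$.

$(b)\Leftrightarrow(c)$. The maps \eqref{eq:H} satisfy $(b)$, so $(c)$ implies $(b)$. Assume that $(b)$ holds and $(a)$ fails. We claim that both fluxes vanish identically. By symmetry we may suppose that $\bar\theta$ is constant. Monotonicity then gives $u^{\a,\b}=y+\mathrm{const}$, and so $v_x=1$. Hence there is no oblique wall, and $\theta$ is constant by Lemma~\ref{lem:walls}(i). This proves the claim. In the gauge \eqref{eq:norm} we now have $R^{\a,\b}=T^{\tau(\b)-\tau(\a)}$, which is \eqref{eq:twist} with constant $\theta$.

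Finally, the families \eqref{eq:H} satisfy \eqref{eq:YB} by \cite[Theorem 2.12]{KNS}. The family \eqref{eq:twist} is a twist by a symmetry, in the spirit of \cite{Re} and \cite[Proposition 2]{PSTV}. Indeed, $\HA$ commutes with diagonal translations. So each side of \eqref{eq:braid} for \eqref{eq:twist} is the untwisted side, preceded by the translation by $-(0,\tau(\a),\tau(\a)+\tau(\b))$ and followed by the translation by $(0,\tau(\g),\tau(\g)+\tau(\b))$. Regularity is clear.
\end{proof}

\section{Ultra-discrete Yang--Baxter maps and the independence preserving property}\label{sec:IP}

\subsection{Formulation and main results}

A PL bijection that agrees with a translate of $\pi$ on some open set has the IP property: take uniform distributions on a small square in that set. The following definition rules out such purely local solutions.

\begin{Definition}
A homeomorphism $F$ of $\R^2$ has the \emph{global IP property} if for every $L>0$ there are probability distributions with $F(\mu\times\nu)=\tilde\mu\times\tilde\nu$ and $\operatorname{supp}(\mu\times\nu)\supset[-L,L]^2$. Two maps are \emph{equivalent} if they differ by changes of the form $t\mapsto\pm t+\mathrm{const}$ in each of $x$, $y$, $u$, $v$.
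\end{Definition}

The global IP property is invariant under equivalence. We need the following part of the main theorem of \cite{KNS}.

\begin{Theorem}[{\cite[Theorem 3.9 with $\lambda=0$]{KNS}}]\label{thm:KNS}
Let $k,l>0$ and $k+l>\max\{-\a,-\b\}$. For $H=\HI$, $\HII$, $\HA$, let $\mu_\a$ have density proportional to
\[
e^{k\min\{0,x+\a\}-l\max\{0,x\}},\qquad e^{-l\max\{0,x\}}\mathbf 1_{x>-\a-k},\qquad \mathbf 1_{-\a-k<x<l},
\]
respectively. Then $H^{\a,\b}(\mu_\a\times\mu_\b)=\mu_\a\times\mu_\b$.
\end{Theorem}

Taking $k$ and $l$ large shows that these maps have the global IP property. Each member of \eqref{eq:twist} is equivalent to a member of $\HA$, and so is each member of $\HB$ \cite[Section 2.2]{KNS}. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{Corollary}\label{cor:ip}
If a regular ultra-discrete Yang--Baxter family satisfies $(a)$ or $(b)$, then all its members have the global IP property.
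\end{Corollary}

For the converse we consider single maps that are ultra-discrete M\"obius transformations in each variable.

\begin{Definition}
A PL bijection $F=(u,v)$ of $\R^2$ is \emph{ultra-discrete quadrirational of bounded type} if $F$ and $F^{-1}$ have integer slopes, and each of the functions $u(\cdot,y)$ and $v(x,\cdot)$ has the form
\[
t\mapsto\min\{t+k_1,k_2\}-\min\{t+k_3,k_4\}
\]
with real coefficients $k_i$, which may depend on the other variable.
\end{Definition}

These functions are exactly those of the form $t\mapsto k+\rho_a(t-k')$. All the maps \eqref{eq:H} are of bounded type.

\begin{Theorem}\label{thm:equiv}
For an ultra-discrete quadrirational map $F$ of bounded type, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $F$ has the global IP property.
\item[$(ii)$] $F$ is equivalent to a member of a regular ultra-discrete Yang--Baxter family satisfying $(b)$.
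\item[$(iii)$] $F$ is equivalent to a member of $\HI$, $\HII$ or $\HA$.
\end{enumerate}
\end{Theorem}

\subsection{From the IP property to the Yang--Baxter property}

Throughout, $R=\pi\circ F=(v,u)$, the variables $X\sim\mu$ and $Y\sim\nu$ are independent, and $(V,U)=R(X,Y)$. We first treat a class of maps of bounded type, most of which fail $(i)$. The proof is a lack-of-memory argument, as in classical characterizations of the exponential distribution \cite{Cr}.

\begin{Lemma}\label{lem:double}
Let $a,b>0$, $v=x+\rho_a(y)$ and $u=y-\rho_b(v)$. If this map has the global IP property, then $a=b$.
\end{Lemma}

\begin{proof}
Suppose that $U$ and $V$ are independent, and that the supports of $(X,Y)$ and $(V,U)$ contain $[-L,L]^2$ with $L>a+b$. Put $G(x)=P(X<x)$. On $\{V<0\}$ we have $Y=U$, so $V$ and $Y$ are conditionally independent given this event. Since $P(V<x\mid Y)=G(x-\rho_a(Y))$, it follows that for each $x\le0$ the ratio $G(x-t)/G(-t)$ takes a single value for a dense set of $t\in[0,a]$. By left continuity of $G$,
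\[
G(x-t)G(0)=G(x)G(-t)\qquad(x\le0,\ 0\le t<a).
\]
As $G$ is monotone and tends to $0$ at $-\infty$, we get $G(x)=G(0)e^{\lambda x}$ for $x\le0$, with $\lambda>0$.

On $\{V>b\}$ we have $Y=U+b$. In the same way, for each $x\ge b$ the ratio $P(X>x-t)/P(X>b-t)$ does not depend on $t\in(0,a]$. Hence $P(X>x)=Ce^{-\lambda'x}$ for $x\geq b-a$, with $C,\lambda'>0$. If $b<a$, then $X$ would have a density on $(b-a,0)$ that is both strictly increasing and strictly decreasing. So $b\ge a$.

The inverse map is $y=u+\rho_b(v)$, $x=v-\rho_a(y)$. It has the same form with $a$ and $b$ exchanged, so $a\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:main} and the remarks before Corollary~\ref{cor:ip} give $(ii)\Leftrightarrow(iii)\Rightarrow(i)$. We assume $(i)$ and prove $(iii)$. Both conditions are invariant under equivalence. They are also invariant under conjugation by $\pi$, because $\pi H^{\a,\b}\pi=H^{\b,\a}$.

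\smallskip
\emph{Step 1: normalization.} For $x$ in a compact interval and $|y|$ large, $v(x,y)=v(x,\pm\infty)$. These two functions of $x$ have slopes $\pm1$, since the Jacobian determinant is $\pm1$. They have no local extremum, since $R$ is open. So they are affine.

Suppose their slopes were opposite, and let them take the common value $v_0$ at $x_0$. Then $R$ maps the line $x=x_0$ onto the line $v=v_0$. On the half-plane $x>x_0$, the function $v$ would take values on both sides of $v_0$ without taking the value $v_0$, which is impossible. So the slopes agree. The same holds for $u$.

After changing the signs of $u$ and $v$, the map $R-\id$ is bounded, the Jacobian determinant is $1$, and the two fluxes are constants. If both vanish, $F$ is equivalent to $\pi=H^{\a,\a}$. Otherwise, by the symmetries above and Lemma~\ref{lem:shears}, we may assume that $R=R[d,a,\tilde d]$ with $a>0$.

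Put $A=d'$ and $B=\tilde d'$, which are integer valued, and let $S=\{0<y-d(x)<a\}$. On $S$ we may use the coordinates $(x,v)$, with $x<v<x+a$. By \eqref{eq:shears},
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&v_x&u_y&u_x\\ \hline
\text{below }S&1&1&B(x)-A(x)\\
\text{in }S&1-A(x)&1+B(v)&(1-A(x))(1+B(v))-1\\
\text{above }S&1&1&B(x+a)-A(x)
\end{array}
\end{equation}
There are two possibilities. Either $u_x\in\{0,1\}$ everywhere, or $u=y+k-\rho_b(x-r(y))$ with $b>0$, a constant $k$ and a PL function $r$.

\smallskip
\emph{Step 2: the first possibility does not occur.} In that case $B(x)\ge A(x)$, and $1-A(x)$ and $1+B(v)$ are nonzero and of the same sign for $x<v<x+a$. Taking $v$ close to $x$ shows that $1-A(x)>0$, and then $1+B(v)>0$ for all $v$. So $u$ and $v$ are nondecreasing in both variables, and $u$ is strictly increasing in $y$.

We now argue as in Harris' inequality \cite{Ha}. Let $f=\arctan$. Given $Y$, the variables $f(U)$ and $f(V)$ are nondecreasing functions of $X$, so
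\[
\operatorname{Cov}\bigl(f(U),f(V)\bigr)\ge\operatorname{Cov}\bigl(E[f(U)\mid Y],E[f(V)\mid Y]\bigr).
\]
The first conditional expectation is strictly increasing in $Y$. The second is continuous and nondecreasing, and it is not almost surely constant once the support of $\mu\times\nu$ contains an open subset of $S$. Then the covariance is positive, which contradicts $(i)$.

\smallskip
\emph{Step 3: restrictions on the slopes.} Now $u_x=-1$ on $S'=\{0<x-r(y)<b\}$ and $u_x=0$ elsewhere. By \eqref{eq:table},
\begin{gather}
A(x)-B(x)\in\{0,1\},\qquad A(x)-B(x+a)\in\{0,1\},\label{eq:out}\\
(1-A(x))(1+B(v))\in\{0,1\}\qquad(x<v<x+a).\label{eq:in}
\end{gather}
Taking $v$ close to $x$, we see that $(A(x),B(x))$ is one of $(1,1)$, $(1,0)$, $(0,0)$, $(0,-1)$, $(-1,-1)$. Then \eqref{eq:in} shows that $B(v)=1$ implies $A=1$ on $(v-a,v)$, and that $A(x)=-1$ implies $B=-1$ on $(x,x+a)$.

Moreover, $u_y=1$ outside $S'$, and $u_y$ is constant on each horizontal section of $S'$. Comparing with \eqref{eq:table}, we get the following at almost every height.
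\begin{itemize}
\item[$(\ast)$] If $B(v)\ne0$ at a point of $S$, then the horizontal section of $S'$ at that height contains the point and lies in $\overline S$, and $B(v)$ is constant on it.
\end{itemize}

\emph{Step 4: the case where $B=1$ somewhere.} Let $J$ be a maximal open interval on which $B=1$. Translating $y$ and $u$, we may assume that $d(x)=x$ on $J+(-a,0)$ and $\tilde d(v)=v$ on $J$. For $y\in J$, the interval $(y-a,y)$ is a component of the section of $S$ at height $y$. It lies in $S'$, and the horizontal line leaves $\overline S$ at both of its ends. By $(\ast)$, $b=a$.

Suppose that $J$ has a right endpoint, and translate all variables to make it $0$. By \eqref{eq:table} and \eqref{eq:out}, above $S$ we have $u_x=0$ just to the left of $x=-a$ and $u_x=-1$ just to the right. So the section of $S'$ at each height $y>0$ is $(-a,0)$. On the quadrant $x,y>0$ we therefore have $u_x=0$, $u_y=1$, and hence $v_x=1$.

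If $x>0$ and $d(x)>-a$, then the vertical section of $S$ at $x$ meets this quadrant, so $A(x)=0$. Since $d(0)=0$, it follows that $d=0$ on $[0,\infty)$. The part of $S$ with $x>0$ then lies in the quadrant, so $B=0$ on $(0,\infty)$.

If $J$ has a left endpoint $j_0$, the same argument for $(x,y)\mapsto-R(-x,-y)$ gives $B=0$ on $(-\infty,j_0)$ and $A=0$ on $(-\infty,j_0-a)$. Thus $F$ is equivalent to a member of $\HA$ if $J=\R$, and of $\HII$ if $J$ is a half-line. If $J=(-\b,0)$, then $R=R[m_{\b+a},a,m_\b]$, and $F$ is a member of $\HI$.

\smallskip
\emph{Step 5: the case where $A=-1$ somewhere.} Then $DR=\left(\begin{smallmatrix}2&1\\-1&0\end{smallmatrix}\right)$ on an open set. Conjugation by the rotation $(x,y)\mapsto(y,-x)$ preserves the conditions $v_y\ge0$ and $u_x\le0$, and turns this matrix into $\left(\begin{smallmatrix}0&1\\-1&2\end{smallmatrix}\right)$. So Step 4 applies to the conjugated map.

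\smallskip
\emph{Step 6: the remaining case.} Now $A\in\{0,1\}$ and $B\in\{0,-1\}$. Put $Q=\{A=1\}$ and $N=\{B=-1\}$, ignoring finite sets. Below $S$ we have $u_x=-1$ exactly for $x\in Q\cup N$, and above $S$ exactly for $x\in Q\cup(N-a)$. Both unions are disjoint by \eqref{eq:out}. Any two points of $Q\cup N$ lie in a common section of $S'$, so $Q$ is bounded, and so is $d$. Looking at very low and very high horizontal lines, we see that both unions are intervals of length $b$.

Suppose that $Q$ and $N$ are both nonempty. By $(\ast)$, some section of $S'$ lies in $\overline S$, with $v$ staying in one component $N_0$ of $N$. Along this section $v_x=1$ for $x\notin Q$, so $b\le|Q|+|N_0|$. As $b=|Q|+|N|$, the set $N=N_0$ is an interval. A gap in $Q$ would have to equal both $N$ and $N-a$, so $Q$ is an interval too. It has $N$ adjacent on its right and $N-a$ adjacent on its left, whence $a=|Q|+|N|$. After translations, $R=R[m_\a,\a-\b,m_\b]$ with $\a=|Q|$ and $\b=-|N|$, and $F$ is a member of $\HI$.

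If $Q$ is empty, then after translations $R$ is the map of Lemma~\ref{lem:double}. So $a=b$ and $R=R[m_0,a,m_{-a}]$, and again $F$ is a member of $\HI$. If $N$ is empty, then after translations $u=y-\rho_b(x)$ and $v=x+\rho_a(u)$. The rotation of Step 5 reduces this to the case where $Q$ is empty.
\end{proof}

\subsection{Yang--Baxter families without the global IP property}

Put $h=\min\{-x,y\}$ and $w=x+y$. These are PL coordinates on $\R^2$, with inverse $x=\min\{w,0\}-h$, $y=\max\{w,0\}+h$. Let $g_\a(h)$ be any PL function of $(h,\a)$ that has integer slopes in $h$ and vanishes for $h\le0$. Define
\begin{equation}\label{eq:wild}
R^{\a,\b}\colon(h,w)\mapsto\bigl(h,\,w+g_\a(h)-g_\b(h)\bigr).
\end{equation}

\begin{Proposition}\label{prop:example}
The maps $F^{\a,\b}=\pi\circ R^{\a,\b}$ form a regular ultra-discrete Yang--Baxter family whose two fluxes vanish. If $g_\a(h)>g_\b(h)$ for all $h>0$, then $F^{\a,\b}$ does not have the global IP property.
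\end{Proposition}

The last condition holds, for example, for $g_\a(h)=\max\{0,\min\{h,\a\}\}$ and $\a>\b=0$.

\begin{proof}
Each $R^{\a,\b}$ preserves the quadrant $\{x<0<y\}=\{h>0\}$ and is the identity outside it. On $\{y\ge0\}\subset\R^3$ the maps $R_2$ are the identity, and the maps $R_1$ preserve this set. So both sides of \eqref{eq:braid} equal $R_1^{\a,\g}$ there. In the same way both sides equal $R_2^{\a,\g}$ on $\{y\le0\}$. The fluxes vanish because $v=x$ for large $|y|$, and $u=y$ for large $|x|$.

Suppose that $U$ and $V$ are independent and that the support of $\mu\times\nu$ contains $[-1,1]^2$. The event $\{X\ge0\}=\{V\ge0\}$ has positive probability, it is independent of $Y$ and of $U$, and $U=Y$ on it. So $U\sim\nu$. Using $\{Y\le0\}=\{U\le0\}$, we get $V\sim\mu$ in the same way. Thus $U+V$ and $X+Y$ have the same distribution. But $U+V\ge X+Y$, with strict inequality on the event $\{X<0<Y\}$, which has positive probability. This is a contradiction.
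\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Relation to integrable systems}

The family $\HB$ is the local rule of the box-ball system with box and carrier capacities \cite{CS,KNW}. One might hope to find further scalar systems of this kind by ultra-discretizing Yang--Baxter maps of higher degree, or by solving \eqref{eq:YB} directly in the $(\min,+)$ algebra. For regular families with nontrivial fluxes, Theorem~\ref{thm:main} shows that neither route gives anything beyond the list of \cite{KNS} and the twist \eqref{eq:twist}.

The list also has a simple tropical description. The second component of \eqref{eq:H} can be written as
\[
v=x+\a-\b+L_\a(x,y-\a+\b)-L_\a(x,y),
\]
where $L_\a$ is $\min\{0,x,y,\a+x+y\}$, $\min\{0,x,y\}$, $\min\{x,y\}$ or $\min\{0,\a+x+y\}$. The graph of $d_\a$ is the non-vertical part of the tropical curve defined by $L_\a$. The four families thus correspond to four Newton polygons: the unit square, a triangle, and the two diagonals.

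\subsection{Open problems}

We have not classified the regular families for which both $(a)$ and $(b)$ fail. When both fluxes vanish, \eqref{eq:wild} shows that there are many. We do not know whether exactly one flux can vanish identically.

Non-regular families and maps of unbounded type, such as $(\min\{x,y\},x-y)$, are also outside our results. It would be interesting to know how far Theorem~\ref{thm:equiv} extends to them.

Finally, our implications pass through a classification and use piecewise linearity throughout. They do not decide whether the Yang--Baxter and IP properties are related in a similar way for smooth maps or in higher dimension.

\end{document}
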